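# Causal Moderation from the History of a Baseline Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In factorial difference-in-differences (FDID), one event reaches every unit, and researchers ask whether a baseline factor causally moderates its effect. The standard answer assumes factorial parallel trends, which rules out even time-invariant unobserved confounders of the response. We show that this assumption can be dropped when the factor changes over time, its history is recorded, and the event date is unpredictable. Suppose there are $n$ units and $T$ possible dates, and the factor has overlap $\eta$ given its past. A weighted difference-in-differences estimator then recovers causal moderation with mean squared error of order $(1/n+1/T)/\eta$. It uses no assignment model and allows arbitrary dependence between the factor and persistent unobserved traits. This rate is minimax. For an arbitrary history, we derive the exact minimax risk with hindsight and a necessary and sufficient condition for it to vanish. An estimator using only pre-event values of the factor matches that benchmark up to a logarithmic factor, which cannot be removed.

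*Keywords:* balancing weights, factorial design, minimax risk, panel data, unobserved confounding

## 1 Introduction

Empirical researchers often ask which characteristics protect units from a common shock. Our running example is a financial crisis that reaches every firm. Firms with ample cash on its eve cut investment less than other firms (Duchin, Ozbas and Sensoy, 2010). Cash may have protected them. Alternatively, well-managed firms may both hold cash and withstand crises.

Xu, Zhao and Ding (2026) formalize this setting as *factorial difference-in-differences* (FDID). They show that canonical parallel trends lets the difference-in-differences (DID) estimator identify effect modification, a descriptive contrast. To identify causal moderation (VanderWeele, 2009; Bansak, 2021), they add *factorial parallel trends*, which excludes confounders such as management quality. Zhang, Qin and Xu (2026) use a similar exchangeability condition in general panels. The difficulty is that differencing removes persistent differences in outcome levels but leaves persistent differences in responses to the event.

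This paper determines when the *history* of the baseline factor removes those confounders as well. Had the crisis come at another date, different firms would have held cash. Management quality can bias the comparison on any one date. We construct the comparisons so that no persistent trait, observed or not, can bias many of them. An unpredictable event is then unlikely to fall on a badly biased date.

We obtain three main results.

1. If the factor retains some idiosyncratic uncertainty given its past, causal moderation is estimable from a single event at the minimax mean squared error $(1/n+1/T)/\eta$ (Theorem 1). The assignment probabilities may be unknown, nonstationary, and arbitrarily dependent on the confounders.
2. For every history, the minimax risk of an analyst with hindsight equals the value of an explicit convex program (Theorem 2). Such an analyst can estimate causal moderation uniformly consistently if and only if this value tends to zero.
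3. One estimator without hindsight attains this benchmark for every history, up to a logarithmic factor. No estimator can improve the order of that factor (Theorem 3).

The closest earlier work is Blackwell and Yamauchi (2021), who also use a long treatment history to remove time-invariant confounding from an outcome measured once. They require a correctly specified propensity model with a scalar unit effect, mixing, and $n$ proportional to $T$. Arkhangelsky and Imbens (2022) rely on a sufficient statistic for the unit effect. Arellano and Bover (1995) and Huber (2026) use restrictions under which treatment changes are free of that effect. We need none of these restrictions. The results are not nested, because we require unpredictable timing, and Blackwell and Yamauchi also allow feedback through measured covariates and obtain normal limits.

Our use of counterfactual events follows Borusyak and Hull (2023), whose recentering removes bias on average over such events. We control the mean squared error and do not need the counterfactual future. Chen (2023) combines random timing with online learning to predict untreated outcomes. Worst-case optimal weights appear in Donoho (1994), in Borusyak, Hull and Munro (2026), and, with a spectral norm, in Armstrong, Weidner and Zeleneev (2026).

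The approach does not help when the factor never changes, and we prove that no estimator can succeed under our timing and persistence assumptions in that case. This covers several historical applications of FDID.

Section 2 describes the setting, and Section 3 gives an identification result. Section 4 treats estimation under overlap, and Section 5 treats arbitrary histories. Sections 6 and 7 contain extensions and practical guidance. Proofs are in the Supplementary Materials.

## 2 FDID with a Changing Baseline Factor

### 2.1 Observed data and setting

There are $n\ge2$ units and $T$ possible event dates. Let $G_{is}\in\{0,1\}$ be the value of the baseline factor for unit $i$ on the eve of date $s$, if the event has not yet occurred. Write $G_s=(G_{1s},\ldots,G_{ns})$. The *history* $\mathbf G$ is the $T\times n$ matrix with rows $G_s$.

The event occurs once, at date $S$, and exposes all units. We observe $S$, the rows $G_1,\ldots,G_S$, and each unit's before-after outcome difference $\Delta Y_i$. Later rows of $\mathbf G$ are usually counterfactual, because the event may change the factor.

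Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\preceq$ is the positive semidefinite order.

### 2.2 Potential outcomes and estimands

For each date we use the potential outcomes of Xu, Zhao and Ding (2026). Let $Y_{is,t}(g,z)$, for $t\in\{\text{pre},\text{post}\}$, be the outcome around date $s$ with the factor set to $g$ and exposure set to $z$. Let $\Delta Y_{is}(g,z)$ be the corresponding before-after difference. We maintain no anticipation, so pre-event outcomes do not depend on $z$.

The effect of exposure and the unit-level causal moderation are
$$\tau_{is}(g)=Y_{is,\text{post}}(g,1)-Y_{is,\text{post}}(g,0),\qquad \tau_{is,\text{cm}}=\tau_{is}(1)-\tau_{is}(0).$$

**Definition 1 (Causal moderation).** For a probability vector $w$, let $\tau_w=\sum_i w_i\tau_{iS,\text{cm}}$. Equal weights give the *average causal moderation* $\tau_{\text{cm}}$.

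The observed difference is $\Delta Y_i=\tau_{iS}(G_{iS})+\Delta Y_{iS}(G_{iS},0)$. We write it as
$$\Delta Y_i=\lambda+\mu_{iS}(G_{iS})+\epsilon_i,\qquad \mu_{is}(1)-\mu_{is}(0)=\tau_{is,\text{cm}}. \tag{1}$$
Here $\lambda$ is an unrestricted common term and $\epsilon_i$ is transitory noise. The *response* $\mu_{is}(g)$ contains the effect of exposure and any systematic unit-specific trend. Let $\mu_s\in\mathbb R^{2n}$ collect the responses at date $s$, and let $\mu=(\mu_1,\ldots,\mu_T)$.

### 2.3 Assumptions

**Assumption 1 (Persistent confounding).** Equation (1) holds with $\mathbb E[\epsilon\epsilon^\top\mid\mathbf G,S]\preceq\sigma^2I$. Almost surely, there is a matrix $\Sigma$ with $\operatorname{tr}\Sigma\le nB^2$ and $\mu_s\mu_s^\top\preceq\Sigma$ for all $s$.

Assumption 1 does not restrict the dependence between $\mu$ and $\mathbf G$. Both canonical and factorial parallel trends may therefore fail. By the Cauchy–Schwarz inequality, it covers the following cases.

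- *Time-invariant responses.* If $\mu_s=\mu_1$ for all $s$, take $\Sigma=\mu_1\mu_1^\top$. Then $B^2$ only needs to bound $n^{-1}\sum_i\{\mu_{i1}(0)^2+\mu_{i1}(1)^2\}$. The responses may be any functions of any number of unobserved traits.
- *Interactive effects.* If $\mu_s=\sum_k f_{sk}\theta_k$ with $\sum_kf_{sk}^2\le1$, take $\Sigma=\sum_k\theta_k\theta_k^\top$.
- *Drift.* With $\delta_s=\mu_s-\mu_{s-1}$, take $\Sigma=2\mu_1\mu_1^\top+2T\sum_{s\ge2}\delta_s\delta_s^\top$. Then $B$ is bounded if responses are bounded and change by $O(1/T)$ per date.

The assumption is uninformative when a fresh unobserved shock moves both the factor and the response at every date, because $B$ is then large.

**Assumption 2 (Unpredictable timing).** $\mathbb P(S=s\mid\mathbf G,\mu)\le\kappa$ for every $s$.

A uniformly random date has $\kappa=1/T$. More generally, the date may depend on the history and the responses in an unknown way, provided that no date becomes too likely.

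**Assumption 3 (Sequential overlap).** The process $(G_s)$ is adapted to a filtration $(\mathcal F_s)$. Given $\mathcal F_{s-1}$, the variables $G_{1s},\ldots,G_{ns}$ are independent, with success probabilities $p_{is}\in[\eta,1-\eta]$ for some $\eta\in(0,1/2]$.

The filtration may contain unobserved traits and common shocks, but it need not contain $\mu$. For independent units, it suffices that $\mathbb P(G_{is}=1\mid G_{i1},\ldots,G_{i,s-1})\in[\eta,1-\eta]$. Thus Assumption 3 concerns only the distribution of the factor. Section 5 drops it.

## 3 Identification from a Long History

We first explain the source of identification in a population of units. Take the past of the factor, $H_{is}=(G_{i1},\ldots,G_{i,s-1})$, as the covariate. For an event at date $s$, the covariate-adjusted DID estimand is
$$\tau_{\text{DID},s}=\mathbb E\big\{\mathbb E[\Delta Y_{is}(1,1)\mid G_{is}=1,H_{is}]-\mathbb E[\Delta Y_{is}(0,1)\mid G_{is}=0,H_{is}]\big\}.$$

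**Proposition 1.** Suppose that $\tau_{is}(g)=\tau_i(g)$ does not depend on $s$ and has finite variance. Suppose also that, for every $s$, $\mathbb P(G_{is}=1\mid H_{is})\in[\eta,1-\eta]$ and $\Delta Y_{is}(G_{is},0)$ is mean independent of $G_{is}$ given $H_{is}$. Then
$$\sum_{s=1}^\infty\big(\tau_{\text{DID},s}-\mathbb E[\tau_i(1)-\tau_i(0)]\big)^2\le\frac{\operatorname{var}\{\tau_i(0)\}+\operatorname{var}\{\tau_i(1)\}}{\eta}.$$

Under conditional canonical parallel trends, the confounding bias therefore tends to zero as the history lengthens. This needs neither factorial parallel trends nor a timing assumption. The reason is that successive values of the factor can reveal only a bounded total amount of variation in a fixed response. The pinning lemma of Montanari (2008) rests on a similar idea.

Proposition 1 does not give a usable estimator. There are $2^{s-1}$ possible pasts, so a typical unit is alone in its stratum once $s$ is large relative to $\log n$. Natural summaries of the past can also fail.

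**Example 1.** Let $U_i$ and $\xi_s$ be independent random signs, representing management quality and the state of credit markets. Given them, draw the $G_{is}$ independently with success probability $1/2+\xi_sU_i/4$. Let $\Delta Y_i=\tau_i(0)=\tau_i(1)=U_i$, so causal moderation is zero.

The DID estimator converges to $\xi_S=\pm1$. Every firm's time average of $G_{is}$ converges to $1/2$, so weighting or recentering by that average leaves the limit unchanged. Yet Assumptions 1 and 3 hold with $B^2=2$ and $\eta=1/4$.

## 4 Estimation under Sequential Overlap

### 4.1 Weighted DID estimators

For each date, choose contrast weights $a_s\in\mathbb R^n$ with $\sum_ia_{is}=0$ and a probability vector $w_s$, both as functions of $\mathbf G$. We estimate $\tau_{w_S}$ by
$$\hat\tau=\sum_{i=1}^na_{iS}\,\Delta Y_i.$$
The weights are *sequential* if $(a_s,w_s)$ depends only on $G_1,\ldots,G_s$. Sequential weights can be computed from the observed data.

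Define the *imbalance vector* $x_s(a,w)\in\mathbb R^{2n}$, indexed by $(i,g)$, through
$$x_{i,1}=\sqrt n\,(a_iG_{is}-w_i),\qquad x_{i,0}=\sqrt n\,\{a_i(1-G_{is})+w_i\}. \tag{2}$$
Write $x_s=x_s(a_s,w_s)$ and $M_s=\sum_{t\le s}x_tx_t^\top$. By (1),
$$\hat\tau-\tau_{w_S}=n^{-1/2}x_S^\top\mu_S+a_S^\top\epsilon. \tag{3}$$

**Lemma 1.** Under Assumptions 1–2,
$$\mathbb E(\hat\tau-\tau_{w_S})^2\le\kappa\,(B+\sqrt2\,\sigma)^2\,\mathbb E\|M_T\|.$$

No single imbalance vector can be small, since one of each unit's two responses is missing. Lemma 1 shows that it suffices for the vectors at different dates to point in different directions. It also yields a confidence interval that is valid for every history.

**Corollary 1.** Let $k_s$ be the smallest positive integer $k$ with $\|M_s\|\le2^k$. Under Assumptions 1–2, the interval
$$\hat\tau\pm(B+\sqrt2\,\sigma)\sqrt{\kappa\,2^{k_S}k_S(k_S+1)/\alpha}$$
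covers $\tau_{w_S}$ with probability at least $1-\alpha$.

### 4.2 Sequential balancing and the minimax rate

We now target $\tau_{\text{cm}}$, so $w_{is}=1/n$. For a positive semidefinite $2n\times2n$ matrix $N$, define
$$F_\beta(N)=\min_{u>\|N\|}\big\{u+\beta^2\operatorname{tr}(uI-N)^{-1}\big\}. \tag{4}$$
This smooth upper bound on $\|N\|$ comes from the barrier method of Batson, Spielman and Srivastava (2012), in the form given by Allen-Zhu, Liao and Orecchia (2015). Srivastava and Vershynin (2013) applied that method to random vectors.

**Definition 2 (Sequential balancing).** Split the dates into consecutive blocks of length $n$, the last possibly shorter. Start each block with $j=1$ and $N=0$. At each date $s$, take three steps.

1. Set $\beta=40\cdot2^j\sqrt{2/n}$ and $A=\beta(uI-N)^{-1}$, where $u$ attains the minimum in (4).
2. Writing $x=x_s(a,w_s)$, choose $a_s$ to minimize $x^\top A^2x$ subject to
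$$\textstyle\sum_ia_i=0,\qquad x^\top Ax\le\beta/2,\qquad x^\top A^2x\le1.$$
If these constraints are infeasible, set $a_s=0$.
3. Add $x_sx_s^\top$ to $N$. If now $F_\beta(N)>2F_\beta(0)$, reset $N=0$ and increase $j$ by one.

The matrix $A$ penalizes directions in which earlier dates were imbalanced. Step 2 is a convex program. The procedure uses no outcomes and does not require knowledge of $\eta$, $\kappa$, $B$, $\sigma$ or $T$.

**Theorem 1.**

(i) Under Assumptions 1–3, sequential balancing satisfies
$$\mathbb E(\hat\tau-\tau_{\text{cm}})^2\le2000\,(B+\sqrt2\,\sigma)^2\,\frac{\kappa\lceil T/n\rceil}{\eta}.$$

(ii) Let $\eta\le1/4$ and $1/T\le\kappa\le1$. For every estimator $\tilde\tau$, even one that sees all of $\mathbf G$, there is a distribution satisfying Assumptions 1–3 with $B=1$ and $\sigma=0$ such that
$$\mathbb E(\tilde\tau-\tau_{\text{cm}})^2\ge c\,\min\Big\{1,\frac{\kappa+1/n}{\eta}\Big\},$$
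where $c>0$ is an absolute constant. This distribution has nonrandom, time-invariant responses and the same causal moderation for every unit.

When $\kappa T$ is bounded, the minimax mean squared error is therefore of order
$$\min\Big\{1,\ \frac1{\eta n}+\frac1{\eta T}\Big\},$$
with the trivial estimate zero attaining the first term. When $T\le n$, it is of order $\min\{1,\kappa/\eta\}$ for every $\kappa$. The constants are not optimized.

The term $1/(\eta n)$ is the error of an experiment that randomizes the factor with probability $\eta$. Arbitrary persistent confounding adds only $1/(\eta T)$. Taking $\kappa=1$ in part (ii) shows that uniform consistency fails without a timing assumption.

**Remark 1 (A fixed event date).** Stationarity can replace random timing. Suppose responses are time-invariant and, given them, the vector process $(G_t)$ is strictly stationary. Let the event occur at calendar date 0. Draw $S$ uniformly from $\{1,\ldots,T\}$, and relabel calendar dates $1-S,\ldots,T-S$ as $1,\ldots,T$. The relabeled history and the responses are independent of $S$, so Assumption 2 holds with $\kappa=1/T$. This applies to Example 1.

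## 5 Extension to Arbitrary Histories

Assumption 3 fails when units follow fixed schedules or change in clusters. We now treat $\mathbf G$ as an arbitrary fixed matrix.

Some units may never change, so we let the analyst choose the target population. Let $\mathcal W$ be a closed convex set of probability vectors that contains the equal weights. The singleton gives $\tau_{\text{cm}}$, and the full simplex permits any convex average. Target weights may depend on the history but not on outcomes.

### 5.1 The exact minimax risk

**Definition 3 (Risk of a history).** Let $\mathcal X_s=\{x_s(a,w):\sum_ia_i=0,\ w\in\mathcal W\}$, and define
$$\rho(\mathbf G)^2=\min_{x_1\in\mathcal X_1,\ldots,x_T\in\mathcal X_T}\Big\|\frac1T\sum_{s=1}^Tx_sx_s^\top\Big\|.$$

This is a convex program, and taking $a=0$ with equal weights gives $\rho^2\le2$.

A *procedure with hindsight* chooses each $w_s\in\mathcal W$ using all of $\mathbf G$. It then reports any measurable function $\tilde\tau$ of $(\mathbf G,S,\Delta Y)$. Hindsight is available when the factor follows a known schedule or is unaffected by the event.

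**Theorem 2.** Let $S$ be uniform and independent of the responses, and let $\sigma=0$.

(i) We have
$$\inf\ \sup\ B^{-1}\{\mathbb E(\tilde\tau-\tau_{w_S})^2\}^{1/2}=\rho(\mathbf G).$$
The infimum is over procedures with hindsight. The supremum is over $B>0$ and outcomes satisfying Assumption 1. A weighted DID estimator attains the infimum.

(ii) For every such procedure, some time-invariant responses with $B=1$ give
$$\mathbb P\big(|\tilde\tau-\tau_{w_S}|\ge\rho^2/30\big)\ge\rho^2/30.$$

Hence, along any sequence of histories, a uniformly consistent procedure with hindsight exists for fixed $B>0$ if and only if $\rho(\mathbf G)\to0$.

The next result gives simple necessary conditions.

**Proposition 2.** Let $K$ be the average number of times a unit's factor changes. Then
$$\frac1{\rho(\mathbf G)}\le\min\Big\{\sqrt{1+\operatorname{rank}\mathbf G},\ \ \sqrt2+\sqrt K\,\lceil\log_2T\rceil\Big\}.$$
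If the factor never changes, then $\rho(\mathbf G)\ge1$.

For example, a factor that follows one of a fixed number of election calendars has bounded rank. More units or dates cannot then deliver consistency.

### 5.2 Estimation without hindsight

A *sequential procedure* chooses $w_s$ from $G_1,\ldots,G_s$ and reports any measurable function of $(G_1,\ldots,G_S,\Delta Y)$.

**Theorem 3.**

(i) Let $L=\log_2\{2\min(2n,T)+2\}$. There is a rule for sequential weights such that $\|M_T\|\le12L^2\,T\rho(\mathbf G)^2$ for every history. Under Assumptions 1–2, its estimator satisfies
$$\{\mathbb E(\hat\tau-\tau_{w_S})^2\}^{1/2}\le\sqrt{12\,\kappa T}\;L\,(B+\sqrt2\,\sigma)\,\rho(\mathbf G).$$

(ii) Let $T=n\ge4$, let $\mathcal W$ be the simplex, and let $S$ be uniform. Consider the histories $G_{is}=1\{\pi(i)\le s\}$, where $\pi$ is a permutation of the units. Each has $\rho(\mathbf G)\le C/\log n$. Every sequential procedure has mean squared error at least $c$ for one of them, with time-invariant responses, $B=1$ and $\sigma=0$. Here $C,c>0$ are absolute constants.

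Part (i) makes no assumption about how the factor evolves. Part (ii) shows that its logarithmic loss has the best possible order. In that example, consistent estimation requires knowing which units were about to acquire the factor.

## 6 Further Extensions

**Real-valued factors and covariates.** Suppose $G_{is}$ is real and $\mu_{is}(g)$ is linear in $g$, with a unit-specific intercept and slope. Equations (2)–(3) still hold. So do Lemma 1, Corollary 1, Theorem 2 and Theorem 3(i), with the same proofs. These results also allow $\lambda$ to be replaced by an unrestricted affine function of fixed covariates, if $a_s$ is constrained to be orthogonal to those covariates.

**Lagged effects.** Suppose responses also depend on the previous $\ell$ values of the factor, recorded from before date 1. Index the responses by unit, current level and lag pattern, so that $\mu_s$ has dimension $2^{\ell+1}n$. Place the entries (2) at each unit's realized lag pattern and zeros elsewhere.

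Lemma 1 then holds with $2^{(\ell+1)/2}\sigma$ in place of $\sqrt2\,\sigma$. Multiplying $\beta$ by $2^{\ell/2}$ gives Theorem 1(i) with this replacement and an additional factor $2^\ell$. Section A3 records the changes to the proof.

**Other counterfactual events.** In Theorem 2, the index $s$ need not be a date. It can indicate which bank fails, with $G_{is}$ recording whether firm $i$ borrows from that bank. The whole matrix is then known, even if no firm's characteristics ever change.

## 7 Guidance for Applied Research

First, researchers who want a causal interpretation of FDID should collect the history of the baseline factor. Earlier outcomes help assess canonical parallel trends. Earlier values of the factor can remove the persistent confounding that violates factorial parallel trends.

Second, the number of units alone does not determine precision. Under overlap, the effective sample size is of order $\eta\min(n,T)$. Table 1 summarizes other cases.

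**Table 1.** Order of the best worst-case root mean squared error, per unit of $B$, with a uniform event date and $\sigma=0$.

| History of the factor | With hindsight | Sequential |
|---|---|---|
| Never changes | $1$ | $1$ |
| Units acquire it one at a time; any convex target | $1/\log n$ | $1$ |
| Sequential overlap with $\eta\le1/4$ and $\eta\min(n,T)\ge1$ | $\{\eta\min(n,T)\}^{-1/2}$ | $\{\eta\min(n,T)\}^{-1/2}$ |
| Arbitrary | $\rho(\mathbf G)$ | at most $L\,\rho(\mathbf G)$ |

Third, the remaining assumptions need a substantive defense. In the running example, the method handles lasting differences in management quality. It does not handle a temporary surge in demand that raises both cash and resilience. Researchers can report $\|M_S\|$, which requires no outcome data, and the interval in Corollary 1 for a range of $(B,\sigma,\kappa)$. We have not studied the numerical performance of the procedures in applications.

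## References

Allen-Zhu, Z., Z. Liao, and L. Orecchia (2015). Spectral sparsification and regret minimization beyond matrix multiplicative updates. *Proceedings of STOC*.

Arellano, M. and O. Bover (1995). Another look at the instrumental variable estimation of error-components models. *Journal of Econometrics* 68.

Arkhangelsky, D. and G. W. Imbens (2022). Doubly robust identification for causal panel data models. *The Econometrics Journal* 25.

Armstrong, T. B., M. Weidner, and A. Zeleneev (2026). Robust estimation and inference in panels with interactive fixed effects. *Journal of Political Economy* 134.

Aspnes, J., Y. Azar, A. Fiat, S. Plotkin, and O. Waarts (1997). On-line routing of virtual circuits with applications to load balancing and machine scheduling. *Journal of the ACM* 44.

Bansak, K. (2021). Estimating causal moderation effects with randomized treatments and non-randomized moderators. *Journal of the Royal Statistical Society, Series A* 184.

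Batson, J., D. A. Spielman, and N. Srivastava (2012). Twice-Ramanujan sparsifiers. *SIAM Journal on Computing* 41.

Blackwell, M. and S. Yamauchi (2021). Adjusting for unmeasured confounding in marginal structural models with propensity-score fixed effects. arXiv:2105.03478.

Borusyak, K. and P. Hull (2023). Nonrandom exposure to exogenous shocks. *Econometrica* 91.

Borusyak, K., P. Hull, and E. Munro (2026). Robust signal maximization in spillover experiments. arXiv:2607.18601.

Chen, J. (2023). Synthetic control as online linear regression. *Econometrica* 91.

Cuculescu, I. (1971). Martingales on von Neumann algebras. *Journal of Multivariate Analysis* 1.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Annals of Statistics* 22.

Duchin, R., O. Ozbas, and B. A. Sensoy (2010). Costly external finance, corporate investment, and the subprime mortgage credit crisis. *Journal of Financial Economics* 97.

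Gronwall, T. H. (1912). Über die Gibbssche Erscheinung und die trigonometrischen Summen. *Mathematische Annalen* 72.

Huber, M. (2026). When do treatment changes identify causal effects? arXiv:2606.02234.

Kwapień, S. and A. Pełczyński (1970). The main triangle projection in matrix spaces and its applications. *Studia Mathematica* 34.

Montanari, A. (2008). Estimating random variables from random sparse observations. *European Transactions on Telecommunications* 19.

Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics* 8.

Srivastava, N. and R. Vershynin (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. *Annals of Probability* 41.

VanderWeele, T. J. (2009). On the distinction between interaction and effect modification. *Epidemiology* 20.

Xu, Y., A. Zhao, and P. Ding (2026). Factorial difference-in-differences. *Journal of the American Statistical Association*. arXiv:2407.11937.

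Zhang, J., T. Qin, and Y. Xu (2026). Triple differences in political science: Effect modification, causal moderation, and negative control. arXiv:2612.34049.

---

# Supplementary Materials

All lower bounds use time-invariant responses. In those proofs we write $\mu\in\mathbb R^{2n}$ for the common response vector and put $b(\mu)=\|\mu\|/\sqrt n$. We set all unexposed outcomes to zero and take $\tau_{is}(g)=\lambda+\mu_i(g)$. Canonical parallel trends then holds, and additional pre-event outcomes carry no information.

## A1 Proof of Proposition 1

Drop the unit index and let $e_s=\mathbb P(G_s=1\mid H_s)$. The untreated trend cancels by mean independence. Inverse probability weighting then gives
$$\tau_{\text{DID},s}-\mathbb E[\tau(1)-\tau(0)]=\mathbb E\Big[\frac{G_s-e_s}{1-e_s}\tau(0)+\frac{G_s-e_s}{e_s}\tau(1)\Big].$$
This is the $L^2$ inner product of $(\tau(0),\tau(1))$ with
$$\phi_s=(G_s-e_s)\big((1-e_s)^{-1},\,e_s^{-1}\big).$$
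The $\phi_s$ are martingale differences, so they are centered and mutually orthogonal. Moreover,
$$\mathbb E\|\phi_s\|^2=\mathbb E\Big[\frac{e_s}{1-e_s}+\frac{1-e_s}{e_s}\Big]\le1+\frac{1-\eta}\eta=\frac1\eta.$$
Bessel's inequality, applied to the centered vector $(\tau(0),\tau(1))$, gives the result. ∎

## A2 Proofs of Lemma 1 and Corollary 1

By Assumptions 1–2,
$$\mathbb E(x_S^\top\mu_S)^2\le\kappa\,\mathbb E\sum_s(x_s^\top\mu_s)^2\le\kappa\,\mathbb E\operatorname{tr}(\Sigma M_T)\le\kappa nB^2\,\mathbb E\|M_T\|.$$
By (2), $a_s=n^{-1/2}Jx_s$, where $J$ adds the two coordinates of each unit and $JJ^\top=2I_n$. Hence
$$\sum_s\|a_s\|^2=n^{-1}\operatorname{tr}(JM_TJ^\top)\le2\|M_T\|.$$
It follows that
$$\mathbb E(a_S^\top\epsilon)^2\le\sigma^2\,\mathbb E\|a_S\|^2\le2\kappa\sigma^2\,\mathbb E\|M_T\|.$$
Minkowski's inequality applied to (3) proves Lemma 1.

For Corollary 1, repeat the argument with $x_s$ and $a_s$ multiplied by $1\{k_s=k\}$. Since $\|\sum_{s:k_s=k}x_sx_s^\top\|\le2^k$, we obtain
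$$\mathbb E\big[(\hat\tau-\tau_{w_S})^2\,1\{k_S=k\}\big]\le\kappa(B+\sqrt2\,\sigma)^2\,2^k.$$
By Markov's inequality, the probability that $k_S=k$ and the interval fails is at most $\alpha/\{k(k+1)\}$. These bounds sum to $\alpha$. ∎

## A3 Proof of Theorem 1(i)

Let $d=2n$. While the index equals $j$, put $v=2^{j+1}/n$. Then
$$\beta=20v\sqrt d,\qquad F_\beta(0)=2\beta\sqrt d=80nv=160\cdot2^j.$$
The first-order condition in (4) is $\operatorname{tr}A^2=1$. Thus $\|A\|\le1$ and $\operatorname{tr}A\le\sqrt d$. At date $s$, the quantities $j$, $N$ and $A$ are $\mathcal F_{s-1}$-measurable.

**Step 1: the increase in the potential.** Let $D_s=F_\beta(N+x_sx_s^\top)-F_\beta(N)$. The function $F_\beta$ is monotone in the semidefinite order, so $D_s\ge0$.

Suppose the program in Definition 2 is feasible. Then $x_s^\top(uI-N)^{-1}x_s\le1/2$, so $uI-N-x_sx_s^\top$ is positive definite. Using the same $u$ in (4), the Sherman–Morrison formula gives
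$$D_s\le\frac{\beta^2x_s^\top(uI-N)^{-2}x_s}{1-x_s^\top(uI-N)^{-1}x_s}\le2x_s^\top A^2x_s\le2.$$
If the program is infeasible, then $\|x_s\|^2=2$, and $D_s\le F_\beta(N+2I)-F_\beta(N)=2$.

Now let $x^*$ be the imbalance vector of any weights that sum to zero. We have
$$D_s\le2\,x^{*\top}A^2x^*+2\cdot1\{x^{*\top}Ax^*>\beta/2\}. \tag{5}$$
Indeed, if $x^*$ is feasible, this follows from the optimality of $x_s$. Otherwise the right side is at least 2.

**Step 2: comparison with unknown inverse probability weights.** Suppose $2^{-j}\le\eta$, and condition on $\mathcal F_{s-1}$. Write $p_i=p_{is}$ and $q_i=1-p_i$, so that $1/(p_iq_i)\le2/\eta\le nv$.

The weights $a_i^\circ=(G_{is}-p_i)/(np_iq_i)$ have imbalance vector
$$x^\circ_{i,1}=\frac{G_{is}-p_i}{p_i\sqrt n},\qquad x^\circ_{i,0}=\frac{G_{is}-p_i}{q_i\sqrt n}.$$
Thus $x^\circ=\Psi\xi$, where the $\xi_i=(G_{is}-p_i)/\sqrt{p_iq_i}$ are independent with mean zero, variance one and $\mathbb E\xi_i^4\le nv$. The columns of $\Psi$ are orthogonal, with squared norms $(p_i^2+q_i^2)/(np_iq_i)\le v$.

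For symmetric $C$,
$$\operatorname{var}(\xi^\top C\xi)=\sum_i(\mathbb E\xi_i^4-1)C_{ii}^2+2\sum_{i\ne l}C_{il}^2.$$
Since $nv\ge4$, every positive semidefinite $R$ therefore satisfies
$$\mathbb E[x^{\circ\top}Rx^\circ]\le v\operatorname{tr}R,\qquad\operatorname{var}(x^{\circ\top}Rx^\circ)\le nv^3\|R\|_F^2, \tag{6}$$
where $\|\cdot\|_F$ is the Frobenius norm.

To make the weights sum to zero, let $\zeta=\sum_ia_i^\circ$ and $a_i^*=a_i^\circ-\zeta/n$. By (2), the resulting vector satisfies $\|x^*-x^\circ\|=|\zeta|$. Also $\zeta^2=2x^{\circ\top}Px^\circ$, where $P$ is the projection onto the all-ones vector in $\mathbb R^{2n}$. For $k=1,2$, it follows that
$$x^{*\top}A^kx^*\le2Q_k,\qquad Q_k=x^{\circ\top}(A^k+2P)x^\circ.$$
From (6), $\|A+2P\|_F\le3$ and $d\ge4$, we get
$$\mathbb EQ_2\le3v,\qquad\mathbb EQ_1\le2v\sqrt d,\qquad\operatorname{var}Q_1\le9nv^3.$$
Chebyshev's inequality gives
$$\mathbb P(x^{*\top}Ax^*>\beta/2)\le\mathbb P(Q_1>5v\sqrt d)\le nv/d\le v/2.$$
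Substituting in (5),
$$\mathbb E[D_s\mid\mathcal F_{s-1}]\le13v\qquad\text{whenever }2^{-j}\le\eta. \tag{7}$$

**Step 3: restarts.** Fix a block and let $j^*$ be the final value of its index. Let $j_0$ be the smallest positive integer with $2^{-j_0}\le\eta$, so $2^{j_0}\le2/\eta$.

Fix $j\ge j_0$. Let $I_s$ indicate that date $s$ belongs to the block and is processed with index $j$. This indicator is $\mathcal F_{s-1}$-measurable, and $\sum_sI_s\le n\,1\{j^*\ge j\}$. Leaving index $j$ requires $\sum_sI_sD_s>80nv$. By (7) and Markov's inequality,
$$\mathbb P(j^*\ge j+1)\le\frac{13}{80}\,\mathbb P(j^*\ge j)\le\frac16\,\mathbb P(j^*\ge j).$$
Consequently,
$$\mathbb E\,2^{j^*}\le2^{j_0}\Big(1+\sum_{k\ge1}2^{k-1}6^{-k}\Big)\le\frac5{2\eta}.$$

Since $D_s\le2$, the matrix accumulated under any index $j$ has norm at most $2F_\beta(0)+2\le321\cdot2^j$. The block therefore contributes at most $642\cdot2^{j^*}$ to $\|M_T\|$. Summing over blocks gives
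$$\mathbb E\|M_T\|\le1605\,\lceil T/n\rceil/\eta.$$
Lemma 1 completes the proof. ∎

**Lagged effects.** Take $d=2^{\ell+1}n$ and $\beta=20v\sqrt d$. Let $P$ project onto the indicator of the $2n$ coordinates with realized lag patterns. These coordinates are known at date $s-1$, so Steps 1–2 are unchanged. In Step 3, $F_\beta(0)$ is multiplied by $2^\ell$. In Section A2, $JJ^\top=2^{\ell+1}I_n$.

## A4 Proof of Theorem 1(ii)

We construct two priors. Under each, all units have causal moderation $\theta$, which is uniform on $\{-\delta,\delta\}$. We show that, for every estimator,
$$\mathbb P(|\tilde\tau-\theta|\ge\delta)\ge1/4,\qquad\mathbb E\,b(\mu)^2\le6. \tag{8}$$
After all outcomes are divided by 7, the event $b(\mu)>1$ has probability at most $6/49<1/8$. Some parameter value with $b(\mu)\le1$ then has error at least $\delta/7$ with probability at least $1/8$. Its mean squared error is at least $\delta^2/392$.

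**The timing term.** Set
$$T_0=\lceil1/\kappa\rceil\le T,\qquad q=2\eta,\qquad\delta=\tfrac12\min\{1,(\eta T_0)^{-1/2}\}.$$
Independently of each other and of $\theta$, draw $S$ uniformly from $\{1,\ldots,T_0\}$, Bernoulli$(q)$ variables $G_{is}$, random signs $\xi_s$, and variables $V_i$ with density $e^{-|y|}/2$. Define
$$\mu_i(g)=\theta g+\delta\sum_{s\le T_0}\xi_s(G_{is}-q)+V_i,\qquad\lambda=\delta q\sum_{s\le T_0}\xi_s.$$
Then $\mathbb E\,b(\mu)^2\le\delta^2+2(\delta^2T_0q+2)\le6$.

The observed outcomes are
$$\Delta Y_i=(\theta+\delta\xi_S)G_{iS}+\delta\sum_{s\le T_0,\ s\ne S}\xi_sG_{is}+V_i.$$
The event $\theta=-\delta\xi_S$ has probability $1/2$. Conditional on it, $\theta$ remains uniform and is independent of $(\mathbf G,S,\Delta Y)$. This proves (8).

It remains to check the assumptions conditional on the parameter $(\theta,\xi,\mu)$. The date is still independent and uniform, so Assumption 2 holds. Unit histories are still independent across units.

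Changing one $G_{is}$ changes the Laplace likelihood of $\mu_i$ by a factor between $e^{-\delta}\ge1/2$ and $e^\delta\le2$. Given all other entries of $\mathbf G$, we therefore have $G_{is}=1$ with probability at least $q/2=\eta$. Likewise, $G_{is}=0$ with probability at least $(1-q)/2\ge\eta$. Averaging over future entries gives Assumption 3 for the natural filtration.

**The sampling term.** Keep the same distribution of $S$. Let the $G_{is}$ be independent Bernoulli$(\eta)$ variables. Take $\lambda=0$ and $\mu_i(g)=\theta g+V_i$, with independent standard normal $V_i$ and
$$\delta=\tfrac12\min\{1,(\eta n)^{-1/2}\}.$$
The Kullback–Leibler divergence between the data distributions under $\theta=\delta$ and $\theta=-\delta$ is $2n\eta\delta^2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Since also $\mathbb E\,b(\mu)^2=2+\delta^2$, (8) holds.

Taking the larger of the two bounds and using $T_0\le2/\kappa$ proves the claim. ∎

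## A5 Proof of Theorem 2

The map $(a,w)\mapsto x_s(a,w)$ is linear and injective. Hence $\mathcal X_s$ is closed and convex, does not contain zero, and the minimum in Definition 3 is attained. Lemma 1 gives the upper bound in part (i).

For the lower bound, let $\Omega$ range over positive semidefinite matrices with trace one. Put $\varphi_s(\Omega)=\inf_{x\in\mathcal X_s}x^\top\Omega x$. We use Sion's (1958) theorem: for a continuous convex–concave function on a product of convex sets, one of which is compact, the infimum and supremum can be exchanged. Since $\|M\|=\max_\Omega\operatorname{tr}(\Omega M)$ for positive semidefinite $M$, it gives
$$\rho^2=\max_\Omega\frac1T\sum_s\varphi_s(\Omega).$$
Fix $\delta\in(0,1/4]$. Mixing a maximizer with $I/(2n)$ gives a positive definite $\Omega$ with $T^{-1}\sum_s\varphi_s(\Omega)\ge(1-\delta)\rho^2$.

Take independent priors $\mu\sim N(0,n\Omega)$ and $\lambda\sim N(0,\nu)$, so that $\mathbb E\,b(\mu)^2=1$. Given $S=s$, the target and the data are jointly Gaussian. The conditional variance of the target is thus the mean squared error of its best linear predictor. This is at least
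$$\varphi_{s,\nu}=\min_{a\in\mathbb R^n,\ w\in\mathcal W}\Big\{x_s(a,w)^\top\Omega\,x_s(a,w)+\nu\Big(\sum_ia_i\Big)^2\Big\}\le2.$$
Because $\Omega$ is positive definite, the minimizers stay bounded as $\nu\to\infty$. Their limit points satisfy $\sum_ia_i=0$, so $\varphi_{s,\nu}\uparrow\varphi_s(\Omega)$. Choose $\nu$ such that
$$\frac1T\sum_s\varphi_{s,\nu}\ge(1-2\delta)\rho^2.$$
Every procedure has Bayes risk at least $(1-2\delta)\rho^2$. A procedure whose risk is always at most $r^2b(\mu)^2$ has Bayes risk at most $r^2$. Letting $\delta\to0$ proves part (i).

For part (ii), take $\delta=1/4$. Since $\varphi_{s,\nu}\le2$, a fraction at least $\rho^2/8$ of the dates have $\varphi_{s,\nu}\ge\rho^2/4$. On those dates, the posterior of the target is normal with standard deviation at least $\rho/2$. Any estimate then errs by at least $\rho/4$ with probability exceeding $1/2$.

Markov's inequality gives $\mathbb P\{b(\mu)>6/\rho\}\le\rho^2/36$. Therefore
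$$\mathbb P\big\{|\tilde\tau-\tau_{w_S}|\ge\rho/4,\ b(\mu)\le6/\rho\big\}\ge\frac{\rho^2}{16}-\frac{\rho^2}{36}>\frac{\rho^2}{30}.$$
This holds for every procedure. Rescaling the prior by $\rho/6$ turns the error threshold into $\rho^2/24$ and proves part (ii). ∎

## A6 Proof of Proposition 2

Let $X$ be the $T\times2n$ matrix whose rows are optimal imbalance vectors, so $\|X\|=\sqrt T\rho$. Let $D$ have entry $g-G_{is}$ in row $s$ and column $(i,g)$.

By (2), each row of $X$ has inner product $-\sqrt n$ with the corresponding row of $D$. Duality between the operator norm and the nuclear norm $\|\cdot\|_*$ gives $T\sqrt n\le\|X\|\,\|D\|_*$. Hence
$$1/\rho\le\|D\|_*/\sqrt{nT}.$$
Since $\|D\|_F^2=nT$, the right side is at most $\sqrt{\operatorname{rank}D}$. This rank is at most $1+\operatorname{rank}\mathbf G$, and equals one if the factor never changes.

For the remaining bound, repeat the last row of $D$ until there are $T'=2^{\lceil\log_2T\rceil}\le2T$ rows. This cannot decrease the nuclear norm. Expand every column in the orthonormal Haar basis. The constant component has nuclear norm at most $\sqrt{2nT}$.

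The component at level $j$ has rank at most $2^j$. Each of its coefficients has square at most $T'2^{-j}/4$. A coefficient vanishes unless its column changes within the corresponding dyadic interval, so at most $2nK$ coefficients are nonzero. The nuclear norm of this component is therefore at most
$$\big(2^j\cdot2nK\cdot T'2^{-j}/4\big)^{1/2}\le\sqrt{nKT}.$$
Summing over the $\lceil\log_2T\rceil$ levels finishes the proof. ∎

## A7 Proof of Theorem 3(i)

The construction combines exponential costs and doubling from online load balancing (Aspnes et al., 1997) with nested spectral projections in the spirit of Cuculescu (1971).

Let $o_s>0$ be the minimum of $\|\sum_{t\le s}x_tx_t^\top\|$ over $x_t\in\mathcal X_t$. It is nondecreasing in $s$ and depends only on $G_1,\ldots,G_s$. Put $b_s=2^{\lceil\log_2o_s\rceil}$, and call a maximal run of dates with the same value $b_s=b$ an *epoch*.

**The rule.** Within an epoch, maintain an orthogonal decomposition $\mathbb R^{2n}=E_0\oplus E_1\oplus\cdots$ and positive semidefinite matrices $N_k$ with range in $E_k$. Start with $E_0=\mathbb R^{2n}$ and all $N_k=0$. At date $s$, let $Q_k$ be the projection onto $E_k$, and put $W_s=\sum_k2^kQ_k$.

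1. Choose $x_s$ to minimize $x^\top W_sx$ over $x\in\mathcal X_s$ with $\|x\|^2\le b$. This set is nonempty because $o_s\le b$.
2. For every $k$, put $y_{sk}=Q_kx_s$ and add $y_{sk}y_{sk}^\top$ to $N_k$.
3. Simultaneously for all $k$, move the eigenspaces of $N_k$ with eigenvalues above $2b$ from $E_k$ to $E_{k+1}$. Set those eigenvalues of $N_k$ to zero.

The vector $x_s$ determines $(a_s,w_s)$, so these weights are sequential.

**Each level has small norm.** Let $V_k=E_k\oplus E_{k+1}\oplus\cdots$. The space $V_{k+1}$ grows exactly by the subspaces moved out of level $k$. Those subspaces are mutually orthogonal, and are orthogonal to all later versions of $E_k$.

Thus $\sum_sy_{sk}y_{sk}^\top$, summed over the epoch, is an orthogonal direct sum of the final $N_k$ and the removed spectral pieces. Each piece has norm at most $2b+b$, and each removed eigenvalue exceeds $2b$. With $V_k$ now denoting the final spaces,
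$$\Big\|\sum_sy_{sk}y_{sk}^\top\Big\|\le3b,\qquad\sum_s\|y_{sk}\|^2\ge2b\dim V_{k+1}. \tag{9}$$

**Few levels are used.** Let $m=\min(2n,T)$ and $R=\sum_{k\ge1}2^{k-1}\dim V_k$. Writing $P_k$ for the projection onto $V_k$, we have throughout the epoch
$$W_s\preceq W:=I+\sum_{k\ge1}2^{k-1}P_k.$$
By the definition of the epoch, there are $x_s^*\in\mathcal X_s$ such that $M^*=\sum_sx_s^*x_s^{*\top}$ has norm at most $b$. Each $x_s^*$ is feasible in step 1. Also $\operatorname{tr}M^*\le mb$, because $M^*$ has rank at most $m$. Using (9),
$$2bR\le\sum_k2^k\sum_s\|y_{sk}\|^2=\sum_sx_s^\top W_sx_s\le\operatorname{tr}(WM^*)\le mb+bR.$$
Hence $R\le m$. If level $k$ is ever nonzero, then $R\ge2^k-1$. At most $1+\log_2(m+1)=L$ levels are therefore used.

**Conclusion.** The matrix with rows $x_s$ is the sum over $k$ of the matrices with rows $y_{sk}$. By (9), its norm is at most $L\sqrt{3b}$. The epoch thus contributes at most $3L^2b$ to $\|M_T\|$.

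The values of $b$ over all epochs sum to at most $2b_T\le4o_T=4T\rho^2$. This gives $\|M_T\|\le12L^2T\rho^2$, and Lemma 1 gives the risk bound. ∎

## A8 Proof of Theorem 3(ii)

**The risk with hindsight.** We use the harmonic weights familiar from triangular truncation (Kwapień and Pełczyński, 1970). Relabel the units so that $\pi(i)=i$, and set
$$r=\lfloor\sqrt n\rfloor,\qquad h=\sum_{k=1}^r\frac1{2k-1}\ge\frac14\log n.$$
For $r\le s\le n-r$, take
$$a_{is}=\frac{1\{s-r<i\le s+r\}}{h\{2(s-i)+1\}},\qquad w_{is}=a_{is}\,1\{i\le s\}.$$
Then $\sum_ia_{is}=0$ and $w_s$ is a probability vector. The imbalance vector has $x_{i,1}=0$ and $x_{i,0}=\sqrt n\,a_{is}$.

The matrix $(a_{is})$ is a submatrix of a convolution operator whose Fourier symbol has modulus
$$\frac2h\,\Big|\sum_{k=1}^r\frac{\sin\{(2k-1)t/2\}}{2k-1}\Big|\le\frac6h.$$
The inequality follows by subtracting the even terms from the classical bound $|\sum_{k=1}^N\sin(ky)/k|\le2$, valid for all $N$ and $y$ (Gronwall, 1912).

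On the remaining dates, of which there are at most $2r$, take $a=0$ and equal target weights. Hence
$$\rho^2\le\frac{36}{h^2}+\frac{4r}n=O(\log^{-2}n).$$

**The sequential lower bound.** Draw $\pi$ uniformly and let $u_i=\pi(i)/n$. Independently draw $\theta$ uniformly from $[-3,3]$ and random signs $\xi$ and $\zeta$. Set $\lambda=0$ and
$$\mu_i(0)=\theta+\xi u_i,\qquad\mu_i(1)=\zeta\,1\{u_i>1/2\}.$$
Then $b(\mu)^2\le17$.

Condition on $S=s\le n/2$ and on $G_1,\ldots,G_s$. This fixes $w$ and the ranks of the first $s$ units to acquire the factor. Let $\omega$ be the total target weight on those units. The data do not depend on $\zeta$, so the conditional mean squared error is
$$\mathbb E\Big(\sum_iw_i1\{u_i>1/2\}\Big)^2+\mathbb E\Big(\tilde\tau+\sum_iw_i\mu_i(0)\Big)^2.$$
Each remaining unit has $u_i>1/2$ with probability at least $1/2$. By Jensen's inequality, the first term is at least $(1-\omega)^2/4$.

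For the second term, let $\gamma=(n+s+1)/n\le2$, and consider the involution
$$\theta\mapsto\theta+\xi\gamma,\qquad\xi\mapsto-\xi,\qquad u_i\mapsto\gamma-u_i\quad\text{for }\pi(i)>s.$$
It preserves the conditional prior on the event $|\theta+\xi\gamma|\le3$, which has probability at least $2/3$. It leaves the observed history and all observed outcomes unchanged. It changes $\sum_iw_i\mu_i(0)$ in absolute value by
$$\sum_{i:\pi(i)\le s}w_i(\gamma-2u_i)\ge\omega/2.$$
The two paired squared errors therefore average at least $\omega^2/16$. The second term is thus at least $\omega^2/24$.

Finally, $(1-\omega)^2/4+\omega^2/24\ge1/28$ for every $\omega$, and $\mathbb P(S\le n/2)\ge1/3$. The Bayes risk is at least $1/84$. Dividing the responses by $\sqrt{17}$ proves the claim. ∎
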